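\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\bigskip\noindent{\large\bf #1}\par\nopagebreak\bigskip}
\newcommand{\lab}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE Trapping and position inside a 2-charge black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}

\begin{abstract}
A quantum absorbed by a generic state of the 2-charge extremal hole is shared among loops of many lengths. It has been argued that the quantum becomes trapped, and loses its position, at a depth of order $\sqrt N$, where $N=n_1n_5$. We solve this problem in the effective string model. For every absorption probability $P$ the trapping time is of order $N/P$. For $T^4$ its mean is $2RN/(\pi P)$, with $R$ the radius of the compact circle, and for small $P$ we find its whole distribution. We also find the largest overlap that the infalling state can reach with an outgoing state in a given time. Finally we optimize over all definitions of position. Those made loop by loop fail at depth $\sqrt N$. One that uses coherence between loops works at every depth $o(N)$, and none works further.
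\end{abstract}

\newpage

How long does a quantum stay in a black hole, and for how much of that time does it have a position? Mathur studied these questions in the field theory dual of the 2-charge extremal hole \cite{mathur}. There the quantum becomes an excitation spread over many loops. In a generic state the loops have unequal lengths, so the parts of the excitation fall out of step after a time of order $\sqrt N$. He argued that the quantum is then trapped for a long time, that its infalling state does not turn into an outgoing one, and that its position has no canonical definition.

These conclusions were qualitative. The escape time is known when all loops are equal \cite{lm4}, while for generic states long trapping has been argued for in \cite{lm5,dm} but, to our knowledge, not computed. The quantitative work on generic states concerns the two-point function. It agrees with the naive geometry for times below $\sqrt N$ \cite{bks,dm}, and its time average reaches a plateau at times of order $\sqrt N$ \cite{echoes}.

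Here we keep the model of \cite{mathur}, include absorption and re-emission to all orders, and make each of the three conclusions precise. Both the trapping and the final loss of position turn out to be set by the much larger scale $N\sim S_{micro}^2$.\footnote{A recurrence time of order $N$ is also found for 3-charge states \cite{chae}, where it is the length of one very long loop. In our states no loop has winding above $O(\sqrt N\log^2N)$.}

\head{The system}

Take $n_1$ D1 and $n_5$ D5 branes on ${\cal M}_4\times S^1$, where $S^1$ has radius $R$. A microstate is a collection of loops with windings $m_1,\dots,m_q$ adding up to $N=n_1n_5$ \cite{maldasuss,lm4}. Each loop has one of $n_B$ bosonic or $n_F$ fermionic polarizations, with
$$(n_B,n_F)=(8,8)\ \ {\rm for}\ T^4,\qquad (n_B,n_F)=(24,0)\ \ {\rm for}\ K3 .$$
We write $c=n_B+n_F/2$, and $N_m$ for the number of loops of winding $m$.

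An s-wave scalar with no momentum on $S^1$ is absorbed with probability $P$, and creates a left mover and a right mover on one loop. On a loop of winding $m$ the pair has energies $\omega=2k/(mR)$ with integer $k$. The coupling to such a level depends on $\omega$ but not on $m$, so the loop absorbs with probability $Pm/N$ \cite{dm}.\footnote{It is the probability that is proportional to $m$, rather than the amplitude as stated in \cite{mathur}. The coupling is derived in \cite{dm} for $T^4$; following \cite{mathur} we use the same model for $K3$.} We take $P$ to be constant over the band of the incident packet. At low energy $P=\pi^2Q_1Q_5\omega^4/4\ll1$ \cite{lm4}, but we allow any $0<P\le1$.

The two movers meet again at intervals $\pi Rm$. We therefore measure time in steps of $\pi R$; parts of a packet that arrive at different times modulo $\pi R$ evolve independently. We begin with a packet shorter than one step. Let $e_{i,j}$, with $j$ taken modulo $m_i$, be the state with the pair on loop $i$ at separation $2\pi Rj$. One step of free motion, and the state just after absorption, are
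$$Ue_{i,j}=e_{i,j+1},\qquad v=\sum_i\sqrt{\frac{m_i}{N}}\;e_{i,0}.$$
The infalling and outgoing states of \cite{mathur}, at depth $\pi Rn$, are
$$\Psi_{in}(n)=U^nv,\qquad \Psi_{out}(n)=U^{-n}v .$$

Only the component along $v$ couples to the exterior. At each step it mixes with the exterior amplitude through a rotation whose sine is $\sqrt P$. Thus $n$ steps after absorption the state on the loops is
\begin{equation}
\psi_n=K^nv,\qquad K=(1-\gamma\,vv^\dagger)\,U,\qquad \gamma=1-\sqrt{1-P},
\label{model}
\end{equation}
and the quantum is still inside with probability $s(n)=\|\psi_n\|^2$. Equation (\ref{model}) defines our model: there is one quantum, and the loops do not split or join. All results below are proved within it.

\head{The microstates}

On a loop of winding $m$ the eigenvalues of $U$ are the $m$-th roots of unity, and $v$ has weight $1/N$ on each. Call an eigenphase $\theta=2\pi a/b$, with $a/b$ in lowest terms, a {\it level}. It occurs on all loops whose winding is divisible by $b$. So
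$$v=\sum_\theta\sqrt{w_\theta}\;e_\theta,\qquad w_\theta=\frac{W_b}{N},\qquad W_b=\sum_{j\ge1}N_{jb},$$
where the $e_\theta$ are orthonormal eigenvectors and the sum is over levels with $W_b>0$. The evolution stays in the span of the $e_\theta$, and from now on we work in this span. With $\varphi$ Euler's function, define
$$D_k=\sum_{b:\,W_b=k}\varphi(b),\qquad D=\sum_{k\ge1}D_k,\qquad \Lambda=N^{-3/2}\sum_bb^2W_b^2 .$$
Thus $D$ is the number of distinct levels, and $\sum_kkD_k=N$.

By a {\it generic} microstate we mean one drawn uniformly from all those with total winding exactly $N$. Limits $N\to\infty$ are limits in probability, and $C$ denotes constants that depend on nothing except $n_B,n_F$. Put $Z(y)=(1+y)^{n_F}(1-y)^{-n_B}$, and define $f_k(x)$ and $d_k>0$ by
$$\sum_{k\ge0}f_k(x)\,y^k=\prod_{j\ge1}\frac{Z(ye^{-jx})}{Z(e^{-jx})},\qquad d_k=\frac{36}{\pi^4c}\int_0^\infty xf_k(x)\,dx\quad(k\ge1).$$

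\lab{Result 1:}{\it For generic microstates the mean of $\Lambda$ is at most $C$, and
\begin{equation}
\sum_{k\ge1}k\,\Big|\frac{D_k}{N}-d_k\Big|\to0 .
\label{lln}
\end{equation}
In particular $D/N\to\kappa=\sum_kd_k$, where}
$$\kappa_{T^4}=\frac{2}{\pi^2},\qquad \kappa_{K3}=\frac{3}{2\pi^4}\int_0^\infty x\Big[1-\prod_{j\ge1}(1-e^{-jx})^{24}\Big]dx .$$

We prove this in five steps.\footnote{Conditioning a thermal ensemble is a standard device for random partitions \cite{fristedt}. The number $D$ is the degree of the least common multiple of the polynomials $z^{m_i}-1$. Such degrees were computed in \cite{sanna} for a different ensemble of the $m_i$.}

\lab{(i) The thermal ensemble.}The number of microstates with total winding $n$ is asymptotic to a constant times $n^{-\alpha}e^{2\pi\sqrt{cn/6}}$, with $\alpha=11/4$ for $T^4$ and $27/4$ for $K3$ \cite{gsw}. Call this number ${\cal N}(n)$ and set $\beta=\pi\sqrt{c/6N}$. Up to bounded factors, ${\cal N}(n)e^{-\beta n}$ equals $(n+1)^{-\alpha}\exp[\beta N-\beta(\sqrt N-\sqrt n)^2]$. Treating $n\ge N/4$ and $n<N/4$ separately gives
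\begin{equation}
{\cal N}(n)e^{-\beta n}\le C\,{\cal N}(N)e^{-\beta N}\qquad{\rm for\ all}\ n\ge0 .
\label{ratio}
\end{equation}
Now weight states of any total winding $n$ by $e^{-\beta n}$. The occupation numbers become independent, and $N_m$ has mean $\bar n(\beta m)$, where
$$\bar n(x)=\frac{n_B}{e^x-1}+\frac{n_F}{e^x+1},\qquad\int_0^\infty x\,\bar n(x)\,dx=\frac{\pi^2c}{6}=\beta^2N .$$
The mean total winding is $O(N)$, so half of the probability lies on $O(N)$ values. By (\ref{ratio}), the value $N$ then has probability at least $1/(CN)$. Conditioning on this value gives the uniform ensemble. Hence an event of thermal probability $o(1/N)$ does not occur generically.

\lab{(ii) Concentration.}Let $M=\beta^{-1}\log^2N$. If $mN_m>M$, one polarization carries more than $M/24$ of this winding. For given $m$ and polarization this has thermal probability at most $e^{-\beta\max(m,M/24)}$. Summing, we find that
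\begin{equation}
mN_m\le M\quad{\rm for\ all}\ m,
\label{good}
\end{equation}
except with a probability smaller than any power of $N$. Replace $N_m$ by $\min(N_m,\lfloor M/m\rfloor)$. This changes nothing when (\ref{good}) holds. By the Cauchy--Schwarz inequality, it changes by $o(1)$ the thermal mean of any quantity bounded by the total winding.

There are now at most $M$ independent variables. Changing $N_m$ changes $D_k$ by at most $\sum_{b|m}\varphi(b)=m\le M$. McDiarmid's inequality \cite{mcd} says that a function of independent variables, which changes by at most $\delta_i$ with the $i$-th variable, deviates from its mean by $t$ with probability at most $2\exp(-2t^2/\sum\delta_i^2)$. Here $\sum\delta_i^2\le M^3$. Taking $t=N^{3/4}\log^4N$, we see that generically $D_k$ is within $o(N)$ of its thermal mean. The same argument shows that for any set $\cal B$ chosen independently of the microstate,
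\begin{equation}
\sum_{m\in\cal B}mN_m=\sum_{m\in\cal B}m\,\bar n(\beta m)+o(N).
\label{setsum}
\end{equation}

\lab{(iii) The mean.}In the thermal ensemble $W_b=k$ with probability $f_k(\beta b)$. Let $W(x)$ be a random variable with the law $f_k(x)$. Its mean $\mu(x)=\sum_j\bar n(jx)$ and its variance satisfy
\begin{equation}
\mu(x)\sim\frac{n_B}{x}\log\frac1x,\qquad {\rm Var}\,W(x)=O(x^{-2})\qquad(x\to0),
\label{moments}
\end{equation}
and both are $O(e^{-x})$ for large $x$. So for $k\ge1$ the function $f_k$ is continuous and $O(e^{-x})$. Using $\sum_{b\le B}\varphi(b)\sim3B^2/\pi^2$ \cite{hw},
$$\sum_b\varphi(b)f_k(\beta b)\sim\frac{6}{\pi^2\beta^2}\int_0^\infty xf_k(x)\,dx=d_kN .$$
Thus $D_k/N\to d_k$ for each $k$. Also $\int x\mu(x)dx=\zeta(2)\pi^2c/6$, which gives $\sum kd_k=1$. Termwise convergence of one probability distribution to another implies convergence in $\ell^1$, and this is (\ref{lln}).

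\lab{(iv) The bound on $\Lambda$.}Removing $j$ loops of one type, with winding $m$, and $j'$ loops of another type, with winding $m'$, is an injective map. By (\ref{ratio}), the probability in the uniform ensemble that these loops are present is at most $Ce^{-\beta(jm+j'm')}$. So all first and second moments of occupation numbers are at most $C$ times their thermal values with every polarization taken bosonic. In particular the mean of $mN_m$ is at most $C/\beta$. By (\ref{moments}), the mean of $b^2W_b^2$ is at most $C\beta^{-2}\log^2(2/\beta b)$ for $\beta b\le1$, and at most $Cb^2e^{-\beta b}$ otherwise. The sum over $b$ is $O(\beta^{-3})=O(N^{3/2})$.

\lab{(v) The constant.}We have $\kappa=(36/\pi^4c)\int x(1-f_0)dx$, which is the stated formula for $K3$. For $T^4$, Gauss's product formula and Jacobi's formula for sums of eight squares \cite{hw} give
$$f_0(x)=\Big(\sum_{l\in\mathbb Z}(-1)^le^{-l^2x}\Big)^8=1+16\sum_{n\ge1}\sum_{d|n}(-1)^dd^3e^{-nx}.$$
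Therefore
$$\int_0^\infty x^{\nu-1}(1-f_0)\,dx=16\,\Gamma(\nu)\,\zeta(\nu)\,(1-2^{4-\nu})\,\zeta(\nu-3),$$
first for ${\rm Re}\,\nu>4$ and then, by analyticity, for ${\rm Re}\,\nu>0$. At $\nu=2$ this is $2\pi^2/3$. With $c=12$ we get $\kappa=2/\pi^2$. $\square$

\bigskip

We also need to know that the levels do not crowd together. The following two bounds hold for every microstate. For an integer $L\ge1$ let
$$\Phi_L(\phi)=\frac1L\Big|\sum_{n=1}^Le^{in\phi}\Big|^2=\sum_{|n|<L}\Big(1-\frac{|n|}{L}\Big)e^{in\phi},\qquad \eta_\theta=\sum_{\theta'\ne\theta}w_{\theta'}\Phi_L(\theta-\theta').$$
Then
\begin{equation}
\sum_\theta w_\theta\,\eta_\theta\le1,
\label{fejer}
\end{equation}
\begin{equation}
Q\equiv\sum_{\theta\ne\theta'}\frac{w_\theta^2\,w_{\theta'}}{\sin^2\frac{\theta-\theta'}{2}}\le\frac{\Lambda^2}{3}.
\label{Q}
\end{equation}

For (\ref{fejer}), take two loops with windings $m,m'$, and let $l$ be their least common multiple. Summing $\Phi_L(\theta-\theta')$ over the levels $\theta$ of one loop and $\theta'$ of the other gives
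$$mm'\sum_{|n|<L,\ l|n}\Big(1-\frac{|n|}{L}\Big)\le mm'\Big(1+\frac Ll\Big)=mm'+L\gcd(m,m').$$
The terms with $\theta=\theta'$ contribute exactly $L\gcd(m,m')$, so the others contribute at most $mm'$. Sum over ordered pairs of loops and divide by $N^2$.

For (\ref{Q}), fix $\theta=2\pi a/b$ and sum $\sin^{-2}\frac{\theta-\theta'}{2}$ over the levels $\theta'\neq\theta$ of a loop with winding $m$. The result is $(m^2-1)/3$ if $b$ divides $m$, and $m^2/\sin^2(\pi ma/b)$ otherwise. Now sum over $a$. In the first case we get at most $b^2m^2/3$. In the second case put $d=\gcd(m,b)$. Then $ma/b$ takes each nonzero multiple of $d/b$ modulo $1$ at most $d$ times, so we get at most $m^2d\,[(b/d)^2-1]/3\le b^2m^2/3$. Hence
$$Q\le\frac{1}{3N^3}\sum_bb^2W_b^2\sum_im_i^2 .$$
Since $N_m\le W_m^2$ we have $\sum_im_i^2\le\Lambda N^{3/2}$, and (\ref{Q}) follows.

\head{Infall in a classical throat}

We first sum the repeated collisions, and compare with a case where the geometry is known. Define the echo amplitude and its generating function
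$$A_n=\ip{v}{U^nv}=\sum_{m|n}\frac{mN_m}{N},\qquad G(z)=1+2\sum_{n\ge1}A_nz^n=\sum_\theta w_\theta\frac{1+ze^{i\theta}}{1-ze^{i\theta}} .$$
Note that ${\rm Re}\,G>0$ for $|z|<1$. Put $g=\gamma/(2-\gamma)$, so that $P=4g/(1+g)^2$ and $g\le P$.

For any initial state $u$ on the loops let $a_n=\ip{v}{UK^{n-1}u}$. The probability of emission at step $n$ is $P|a_n|^2$, and these probabilities add up to at most $\|u\|^2$. Iterating (\ref{model}) gives $K^nu=U^nu-\gamma\sum_{j=1}^na_jU^{n-j}v$. In terms of generating functions this implies
\begin{align}
\sum_{n\ge1}a_nz^n&=\frac{1+g}{1+gG(z)}\sum_{n\ge1}\ip{v}{U^nu}z^n,\label{renew}\\
\sum_{n\ge0}\psi_nz^n&=\frac{1+g}{1+gG(z)}\,(1-zU)^{-1}v .\label{psihat}
\end{align}
Taking $u=v$ and $z=e^{i\pi R\omega}$, the reflection amplitude seen from infinity is
$${\cal R}=\sqrt{1-P}-P\sum_{n\ge1}a_nz^n=\frac{1-gG}{1+gG}.$$

Suppose all loops have winding $m$. Then $G=(1+z^m)/(1-z^m)$, and
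$${\cal R}=1-\frac P2-P\sum_{j\ge1}e^{ij\pi Rm\omega}+O(P^2).$$
Apart from a small phase in the directly reflected term, this is the supergravity amplitude for the capped throat (\cite{lm4}; see also eq.~(36) of \cite{dm}). In this state $s(n)=(1-P)^{\lfloor n/m\rfloor}$, so the mean trapping time is $\pi Rm/P$. A classical throat with the generic winding $m\sim\sqrt N$ would therefore hold the quantum for a time of order $R\sqrt N/P$.

\head{Trapping in the generic microstate}

Let
$$\Omega(y)=\sum_\theta w_\theta\min(1,yw_\theta).$$
By (\ref{lln}), generically $\Omega(y)\to0$ whenever $y/N\to0$.

\lab{Result 2:}{\it For every microstate and every $0<P\le1$,
\begin{equation}
\sum_{n\ge0}s(n)=\frac DP,
\label{mean}
\end{equation}
\begin{equation}
1-s(n)\le15\,\Omega(Pn),
\label{early}
\end{equation}
\begin{equation}
\int_0^\infty\Big|\,s\big(\lfloor N\tau/P\rfloor\big)-\sum_k\frac{kD_k}{N}e^{-k\tau}\Big|\,d\tau\le CP\,(1+\Lambda).
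\label{law}
\end{equation}}

Equation (\ref{mean}) is a known property of monitored quantum walks \cite{gvww,weak}. We rederive it because we need an operator form of it.

\lab{The mean time.}We have $\|K\psi\|^2=\|\psi\|^2-P|\ip{v}{U\psi}|^2$. An eigenvector of $K$ with eigenvalue of modulus one would thus be an eigenvector of $U$ orthogonal to $v$. There is none in the span of the $e_\theta$, so $K^n\to0$. Since $KK^\dagger=1-Pvv^\dagger$, the following sum telescopes:
\begin{equation}
P\sum_{n\ge0}\psi_n\psi_n^\dagger=\sum_{n\ge0}\big(K^nK^{\dagger n}-K^{n+1}K^{\dagger\,n+1}\big)=1 .
\label{complete}
\end{equation}
The trace gives (\ref{mean}).

\lab{No early escape.}Call a level light if $Pnw_\theta\le1$. Let $u$ be the part of $v$ on light levels, and let $\delta=\|v-u\|^2$. Then $\Omega(Pn)=\delta+Pn\sum_{light}w_\theta^2$. Put $B_j=\ip{v}{U^ju}$, so that $B_0=1-\delta$, and take $L=2n$. Since $\Phi_L\ge0$, (\ref{fejer}) gives
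$$\sum_{j=1}^n|B_j|^2\le\sum_{0<|j|<L}\Big(1-\frac{|j|}{L}\Big)|B_j|^2\le L\sum_{light}w_\theta^2+1-(1-\delta)^2\le\frac{2\,\Omega(Pn)}{P}.$$
The prefactor in (\ref{renew}) is analytic and bounded by $2$ in the unit disc, and $a_1,\dots,a_n$ depend only on $B_1,\dots,B_n$. By Parseval's identity, the amplitude emitted from $u$ up to step $n$ has norm at most $2\sqrt{2\Omega}$. The amplitude emitted from $v-u$ has norm at most $\sqrt\delta\le\sqrt\Omega$. Since $(1+2\sqrt2)^2<15$, we get (\ref{early}).

\lab{The decay of one level.}We now prove (\ref{law}). Its left side is at most $2$, so we may assume $P\le1/2$. By (\ref{complete}), for each level the sequence
$$\xi_\theta(n)=\sqrt P\,\ip{e_\theta}{\psi_n},\qquad n\ge0,$$
is a unit vector in $\ell^2$, and $Ps(n)=\sum_\theta|\xi_\theta(n)|^2$. We compare it with the unit vector
$$h_\theta(n)=\sqrt{1-r_\theta^2}\;r_\theta^n\,e^{in\theta},\qquad r_\theta=\frac{1-\epsilon}{1+\epsilon},\qquad\epsilon=gw_\theta .$$
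Their overlap $o_\theta$ follows from (\ref{psihat}) at $z=r_\theta e^{-i\theta}$. At this point the level $\theta$ contributes exactly $1/g$ to $G$. Calling the rest $G_\theta$, we find
$$o_\theta=\frac{1}{1+gG_\theta/2},\qquad G_\theta=\sum_{\theta'\ne\theta}w_{\theta'}\,\frac{\epsilon+it}{1+i\epsilon t},\qquad t=\cot\frac{\theta'-\theta}{2}.$$
Each fraction in this sum differs from $it$ by $\epsilon(1+t^2)/(1+i\epsilon t)$. Hence $|G_\theta-iH_\theta|\le gq_\theta$, where
$$H_\theta=\sum_{\theta'\ne\theta}w_{\theta'}\,t,\qquad q_\theta=w_\theta\sum_{\theta'\ne\theta}w_{\theta'}(1+t^2).$$
As $H_\theta$ is real, $|o_\theta|^{-1}\le1+g^2(H_\theta^2/8+q_\theta/2)$. Using $1-|o|^2\le2(|o|^{-1}-1)$,
\begin{equation}
1-|o_\theta|^2\le g^2\big(H_\theta^2/4+q_\theta\big).
\label{overlap}
\end{equation}

\lab{The sum over levels.}By definition $\sum w_\theta q_\theta=Q$. Expand $\sum w_\theta H_\theta^2$ as a sum over $\theta,\theta',\theta''$. The terms with $\theta'=\theta''$ add up to at most $Q$. The other terms can be grouped by unordered triples of distinct levels, and for each triple
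$$\sum_{cyclic}\cot\frac{\theta'-\theta}{2}\,\cot\frac{\theta''-\theta}{2}=-1$$
by the addition formula for the cotangent.\footnote{This symmetrization over triples is familiar from the theory of the Cauchy transform \cite{melnikov}.} So these terms have a negative sum, and $\sum w_\theta H_\theta^2\le Q$. From (\ref{overlap}) and (\ref{Q}),
$$\sum_\theta w_\theta(1-|o_\theta|^2)\le\frac{5}{12}\,g^2\Lambda^2 .$$
Two unit vectors with overlap $o$ define probability distributions at $\ell^1$ distance at most $2\sqrt{1-|o|^2}$. Applying Cauchy--Schwarz with $\sum_\theta1/w_\theta\le N^2$, we get
\begin{equation}
\frac1N\sum_\theta\sum_n\Big||\xi_\theta(n)|^2-|h_\theta(n)|^2\Big|\le2P\Lambda .
\label{l1}
\end{equation}
Finally, $r_\theta^2=e^{-\Gamma}$ with $\Gamma=Pw_\theta(1+O(P))$, and $|h_\theta(n)|^2$ is the average of $\Gamma e^{-\Gamma t}$ over $n\le t<n+1$. So $|h_\theta(\lfloor t\rfloor)|^2$ is within $CP$ of $Pw_\theta e^{-Pw_\theta t}$ in $L^1(dt)$. Summing over the $D\le N$ levels and putting $t=N\tau/P$ gives (\ref{law}). $\square$

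\bigskip

Now apply this to a generic state. By (\ref{early}) the probability of escape tends to $0$ for $n\ll N/P$. By (\ref{mean}), $s(n)\le D/(Pn)$, so it tends to $1$ for $n\gg N/P$. The mean trapping time is, for every $P$,
\begin{equation}
\bar t=\big(\kappa+o(1)\big)\frac{\pi RN}{P},\qquad{\rm so\ that}\qquad\bar t_{T^4}\sim\frac{2RN}{\pi P}.
\label{tbar}
\end{equation}
This exceeds the time spent in the corresponding classical throat by a factor of order $S_{micro}$. If $N\to\infty$ and $P\to0$, at any relative rate, then (\ref{lln}) and (\ref{law}) show that the survival probability converges in $L^1(d\tau)$ to
\begin{equation}
s_\infty(\tau)=\sum_{k\ge1}k\,d_k\,e^{-k\tau},\qquad\tau=\frac{Pt}{\pi RN}.
\label{sinf}
\end{equation}

If each loop radiated independently we would find $e^{-\tau}$.\footnote{That special states radiate faster than generic ones because of Bose enhancement was explained in \cite{cm}. Equation (\ref{sinf}) measures how much enhancement a generic state keeps.} But a level shared by $k$ loops decays $k$ times faster, and a finite fraction of the levels are shared even at large $N$. The decay is far from exponential at the start:
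$$1-s_\infty(\tau)\sim\frac{12\,n_B^2}{\pi^4c}\;\tau\log^3\frac1\tau\qquad(\tau\to0).$$
To see this, write the left side as $(36/\pi^4c)\int x\,\langle W(1-e^{-\tau W})\rangle\,dx$ and use (\ref{moments}). For the upper bound, replace the average by $\mu(x)$ for $x<\tau$ and by $\tau\langle W^2\rangle$ for $x>\tau$. For the lower bound, keep only $\tau\log^2\frac1\tau<x<1/\log\frac1\tau$. In this range $\tau\mu\to0$ and $W/\mu\to1$ in probability, uniformly, so the average is at least $(1-o(1))\tau\mu^2$.

\lab{Longer packets.}The law (\ref{sinf}) also holds for a packet lasting any fixed number of steps. Such a packet creates $\sum_j\chi_j\psi_{n-j}$ with $\sum|\chi_j|^2=1$. It suffices to show that $(P/N)\sum_n|\ip{\psi_n}{\psi_{n+l}}|\to0$ for fixed $l\ge1$. Since $\|\psi_{n+1}-U\psi_n\|=\gamma|a_{n+1}|$, replacing $\psi_{n+l}$ by $U^l\psi_n$ costs at most $l/\sqrt N$, by Cauchy--Schwarz and (\ref{mean}). In $P\ip{\psi_n}{U^l\psi_n}=\sum_\theta e^{il\theta}|\xi_\theta(n)|^2$ we can replace $\xi_\theta$ by $h_\theta$ at a cost $2P\Lambda$, by (\ref{l1}). Now $|h_\theta|$ depends only on the denominator $b$. The sum of $e^{il\theta}$ at fixed $b$ is a Ramanujan sum, of modulus at most $l$. By (\ref{good}) there are at most $M$ denominators, so what remains is at most $lM/N\to0$.

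\lab{Phase shifts.}The scale in (\ref{tbar}) does not depend on the exact coincidence of levels. Give each loop an arbitrary phase per circuit, and multiply $\sqrt{1-P}$ in (\ref{model}) by an arbitrary phase. The proof of (\ref{mean}) is unchanged, with $D$ replaced by the new number of levels $D'\le N$. Rogers' theorem \cite{hr} states that in a finite cyclic group a union of cosets is at least as large as the union of the corresponding subgroups. The new levels of loop $i$ form a coset of the $m_i$-th roots of unity. Applying the theorem within each coset of the group generated by all these roots gives $D'\ge D$. So for any phases $\bar t$ lies between $\kappa+o(1)$ and $1$ times $\pi RN/P$.

\head{Infalling and outgoing states}

It was noted in \cite{mathur} that $\Psi_{in}$ does not evolve into $\Psi_{out}$. Let us see how close it can come if we keep it on the loops. The overlap is
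$$\ip{\Psi_{out}(n')}{\Psi_{in}(n)}=A_{n+n'} .$$
Call an integer $y$-smooth if it has no prime factor above $y$. The proportion of integers up to $X$ that are $X^{1/u}$-smooth tends to Dickman's function $\varrho(u)$ \cite{ten}. This function is continuous and positive, equals $1$ for $u\le1$, and tends to $0$ as $u\to\infty$.

\lab{Result 3:}{\it For fixed $0<a\le1$ and generic microstates,}
$$\max_{1\le n\le\exp(N^{a/2})}A_n\;\to\;\varrho(1/a).$$

By (\ref{setsum}), the loops whose windings are $N^{a'/2}$-smooth carry a fraction $\varrho(1/a')+o(1)$ of the total winding, for any fixed $a'>0$.

For the lower bound take $y=N^{(a-\varepsilon)/2}$. Let $n$ be the product, over primes $p\le y$, of the largest power of $p$ not exceeding $M$. Then $n\le M^y\le\exp(N^{a/2})$ for large $N$, and every $y$-smooth winding divides $n$. So $A_n\ge\varrho(1/(a-\varepsilon))-o(1)$.

For the upper bound take $y=N^{(a+\varepsilon)/2}$. Any $n$ in our range has at most $2N^{a/2}$ prime factors. A winding that divides $n$ and is not $y$-smooth is a multiple of one of these primes that exceeds $y$. There are at most $2N^{a/2}M/y$ such windings up to $M$. By (\ref{good}) they carry total winding at most $2N^{-\varepsilon/2}M^2=o(N)$. So $A_n\le\varrho(1/(a+\varepsilon))+o(1)$, uniformly in $n$. Now let $\varepsilon\to0$. $\square$

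\bigskip

Thus the overlap stays negligible for all times polynomial in the entropy. By the time $\exp(N^{1/4})$ its record value is $\varrho(2)=1-\log2$. An almost complete revival needs a time $\exp(N^{1/2-o(1)})$.\footnote{The exact recurrence time is the least common multiple of the windings. For ordinary partitions its logarithm is of order $\sqrt N$ \cite{et}. Result 3 describes the partial revivals that come earlier.}

\head{All definitions of position}

What should we ask of a definition of position? Take $L$ consecutive integers $n$, about equally many of each sign. The states $U^nv$ are then the infalling and outgoing states down to depth about $\pi RL/2$. In a semiclassical throat of this depth, a measurement of position and direction of motion would tell them apart. So let a definition of position be any measurement $\{E_n\}$, with $E_n\ge0$ and $\sum E_n=1$. The best probability of getting the right answer is
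$$F(L)=\max_{\{E_n\}}\ \frac1L\sum_n\ip{U^nv}{E_nU^nv}.$$
The measurement may depend on the microstate. Let $F_{loop}(L)$ be the maximum over measurements made loop by loop, meaning that each $E_n$ commutes with the projection onto each loop. Reading off the separation of the two movers, as in \cite{mathur}, is of this kind.

When all windings equal $m$, both quantities are $\min(1,m/L)$. So this criterion correctly finds the cap of the classical throat.

\lab{Result 4:}{\it For every microstate,
\begin{equation}
F_{loop}(L)=\sum_i\frac{m_i}{N}\min\Big(1,\frac{m_i}{L}\Big),
\label{floop}
\end{equation}
\begin{equation}
\sum_\theta\frac{w_\theta}{\sqrt{Lw_\theta+\eta_\theta}}\;\le\;\sqrt{F(L)}\;\le\;\sum_\theta\sqrt{\frac{w_\theta}{L}},
\label{sandwich}
\end{equation}
\begin{equation}
\frac14\sum_{\theta:\,Lw_\theta\ge16}w_\theta\;\le\;1-F(L)\;\le\;3\,\Omega(L).
\label{error}
\end{equation}
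For generic microstates and any sequence $L=L(N)$:

(a) $F_{loop}\to1$ if $L/\sqrt N\to0$, and $F_{loop}\to0$ if $L/\sqrt N\to\infty$.

(b) $F\to1$ if and only if $L/N\to0$.

(c) $F\to0$ if and only if $L/N\to\infty$, and in that case $F\sim\big(\sum_k\sqrt k\,d_k\big)^2N/L$.}

\lab{Loop by loop.}On loop $i$ the state is $e_{i,n}$. The values of $n$ in one residue class modulo $m_i$ give the same state, so their success probabilities add up to at most $1$. There are $\min(L,m_i)$ classes, and measuring the separation attains the bound. This proves (\ref{floop}). It follows that $F_{loop}\le\Lambda\sqrt N/L$. It also follows that $1-F_{loop}\le\sum_{m<L}mN_m/N$, whose mean is at most $CL/\sqrt N$ by step (iv). This gives (a).

\lab{A bound on every definition.}For any measurement, the expression
$$\|u\|_E=\Big(\frac1L\sum_n\ip{U^nu}{E_nU^nu}\Big)^{1/2}$$
is a seminorm. It satisfies $\|u\|_E\le\|u\|$ and $\|e_\theta\|_E=L^{-1/2}$. The triangle inequality gives the upper bound in (\ref{sandwich}).\footnote{This is the usual bound in covariant phase estimation \cite{holevo}.} Next let $\delta$ be the total weight of the levels with $Lw_\theta\ge16$, and split off only these levels from $v$. Then
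$$\|v\|_E\le\sqrt{1-\delta}+\frac\delta4\le1-\frac\delta4,$$
which gives the lower bound in (\ref{error}).

\lab{A definition that works.}Let $V$ be the matrix whose columns are the states $U^nv$, and write its polar decomposition as $V=J(V^\dagger V)^{1/2}$. Let $x_n$ be the columns of $J$, and take $E_n=x_nx_n^\dagger$, adding the remainder $1-JJ^\dagger$ to any one outcome.\footnote{This is symmetric orthogonalization \cite{lowdin}, known in quantum information as the pretty good measurement \cite{pgm}.} Since $\ip{x_n}{U^nv}=[(V^\dagger V)^{1/2}]_{nn}$, Cauchy--Schwarz gives
$$\sqrt F\ge\frac1L\,{\rm tr}\,(V^\dagger V)^{1/2}=\frac1L\,{\rm tr}\,T^{1/2},\qquad T=VV^\dagger .$$
In the basis $e_\theta$ we have $T_{\theta\theta}=Lw_\theta$ and $|T_{\theta\theta'}|^2=Lw_\theta w_{\theta'}\Phi_L(\theta-\theta')$. Hence $(T^2)_{\theta\theta}=Lw_\theta(Lw_\theta+\eta_\theta)$. H\"older's inequality, applied to the spectral measure of $T$ in the state $e_\theta$, gives
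$$(T^{1/2})_{\theta\theta}\ge\frac{T_{\theta\theta}^{3/2}}{\sqrt{(T^2)_{\theta\theta}}}=\frac{Lw_\theta}{\sqrt{Lw_\theta+\eta_\theta}} .$$
This proves the lower bound in (\ref{sandwich}). For $y>0$ we have $y^{-1/2}\ge\max(0,(3-y)/2)$, so
$$(Lw_\theta+\eta_\theta)^{-1/2}\ge\tfrac12\big[3-\min(3,Lw_\theta)-\eta_\theta\big].$$
Summing with weights $w_\theta$ and using (\ref{fejer}),
\begin{equation}
\frac1L\,{\rm tr}\,T^{1/2}\ge1-\frac32\,\Omega(L),
\label{trace}
\end{equation}
which gives the upper bound in (\ref{error}).

\lab{The thresholds.}If $L/N\to0$ then $\Omega(L)\to0$, so $F\to1$. If $L\ge\lambda N$ along a subsequence, with $\lambda>0$, the left side of (\ref{error}) is at least $\frac14\sum_{k\ge16/\lambda}kd_k-o(1)$, which is positive. This proves (b).

If $L\le\lambda N$ along a subsequence, keep only the levels with $w_\theta=1/N$ in (\ref{sandwich}). Their total weight tends to $d_1$. Convexity and (\ref{fejer}) then give $\sqrt F\ge d_1(\lambda+1/d_1)^{-1/2}-o(1)$, so $F$ does not tend to zero. Finally, convexity also gives
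$$(Lw_\theta+\eta_\theta)^{-1/2}\ge(Lw_\theta)^{-1/2}-\tfrac12\,\eta_\theta\,(N/L)^{3/2},$$
because $w_\theta\ge1/N$. So the two sides of (\ref{sandwich}) differ by at most $\frac12(N/L)^{3/2}$. The right side is $\sqrt{N/L}\,\sum_k\sqrt k\,D_k/N$, and (\ref{lln}) completes the proof of (c). $\square$

\bigskip

For $L\le D$ the states $U^nv$ are linearly independent, so the $x_n$ are orthonormal. By (\ref{trace}),
$$\frac1L\sum_n\|x_n-U^nv\|^2\le3\,\Omega(L).$$
Thus for $L\ll N$ there is a single self-adjoint operator, $\pi R\sum_n|n|\,x_nx_n^\dagger$, which assigns the right depth to almost all of the infalling and outgoing states, with probability tending to one. This includes depths at which the movers have gone around every loop many times. The position is then stored in the coherence between the loops.

\bigskip\bigskip

In summary, infall into a generic microstate has two scales. At depth $R\sqrt N$ every definition of position that treats the loops separately fails, which confirms and extends the argument of \cite{mathur}. But a common definition for infalling and outgoing quanta still exists, until the evolution has used up the $\kappa N$ available levels. Beyond depth $RN$ no measurement can say where the quantum is. The same count of levels fixes the mean trapping time $\kappa\pi RN/P$.

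We have worked throughout with free loops. We have not included the interactions that split and join loops away from the orbifold point, and these may matter well before times of order $N$. Nor have we shown that the position operator between the two scales, which depends on the microstate, describes a geometry.

\end{document}
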